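\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf{R}}

\title{An elementary proof of unique continuation for the anomalous slow diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the unique continuation theorem of Lin and Nakamura for the diffusion equation with a fractional time derivative of order $0<\alpha<1$ and time dependent lower order terms. The Carleman estimate follows from two explicit commutator computations, one in time and one in space. No pseudo-differential calculus and no Holmgren transformation are used.
\end{abstract}

\section{Introduction}\label{sec1}

This paper deals with the unique continuation property (UCP) for the anomalous diffusion equation. Let $0<\alpha<1$, $T>0$, $l>0$ and $\hat y=(\hat y',0)\in\R^n$, where points of $\R^n$ are written as $y=(y',y_n)$. Let $\Omega\subset\R^n$ be an open set containing the box
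$$\omega=\{y:\ |y_j-\hat y_j|<l\ \ (1\le j\le n-1),\ \ -l<y_n\le0\}.$$
We study the solutions of
\begin{equation}\label{1.1}
\begin{cases}
\partial_t^\alpha u-\Delta_yu=l_1(t,y;\nabla_y)u & (y\in\Omega,\ 0<t<T),\\
u=0 & (t\le0),\\
u=0 & (y\in\omega,\ 0<t<T).
\end{cases}
\end{equation}
Here $l_1$ is a first order linear differential operator in $y$. Its coefficients are measurable, and bounded on $(0,T)\times F$ for each compact $F\subset\Omega$. The Caputo derivative is the convolution
\begin{equation}\label{1.2}
\partial_t^\alpha u(t,y)=\frac1{\Gamma(1-\alpha)}\int_0^\infty s^{-\alpha}(\partial_tu)(t-s,y)\,ds,
\end{equation}
taken in the sense of distributions.

Equations of this type model transport that is slower than classical diffusion, for example in porous media \cite{MK}. For $\alpha=1/2$, Carleman estimates were obtained in \cite{XCY} and \cite{CLN} by passing to an operator of fourth order in space. For $n=1$, an approach by the Laplace transform is given in \cite{LY}. The UCP for \eqref{1.1} with arbitrary $\alpha$ and $n$ is due to Lin and Nakamura \cite{LN}. They make a time dependent Holmgren transformation, add an auxiliary variable, prove a subelliptic estimate by anisotropic pseudo-differential calculus and G{\aa}rding's inequality, and convert it into a Carleman estimate. The same scheme is used in \cite{LN2,LN3} for more general equations, which we do not treat. We know of no other proof for \eqref{1.1} in full generality.

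Our aim is to replace this scheme by a direct computation with the product weight $\theta(t)e^{\beta\psi(y)}$. After the Fourier transform in $t$, the operator becomes $z-\Delta_y$ with $\Re z\ge0$. For a suitable quadratic form $\psi$, a single identity gives a Carleman estimate that is uniform in $z$ and gains the factor $\beta^{3/2}$. The function $\theta$ suppresses the late times by decaying at a rate $\lambda$, and commuting it with $\partial_t^\alpha$ costs only $\lambda^\alpha$. The choice $\lambda=\beta^{3/2}$ makes the decay beat $e^{\beta\psi}$, while the cost is still absorbed because $\alpha<1$. In particular, we never make a time dependent change of the space variables, which would shift the space argument inside the memory integral \eqref{1.2}.

Several ingredients are borrowed. The sign of the real part of the symbol of $\partial_t^\alpha$ is already used in \cite{LN}. Li, Huang and Yamamoto \cite{LHY} used a weight decreasing in time to absorb fractional derivatives of order less than $1/2$ in equations that also contain $\partial_t$. The splitting into symmetric and skew-symmetric parts is the classical method for Carleman estimates \cite[Chapter VIII]{H}, and exact identities for quadratic weights go back to Tr\`eves \cite{Tr}. None of the results of these works is needed in the proof.

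As in \cite{LN}, let $H^{\alpha,2}(\R^{1+n})$ consist of the functions $v\in L^2(\R^{1+n})$ whose Fourier transform, multiplied by $1+|\tau|^\alpha+|\xi|^2$, lies in $L^2$. Here $(\tau,\xi)$ is dual to $(t,y)$. Equivalently, this space is $H^\alpha(\R;L^2(\R^n))\cap L^2(\R;H^2(\R^n))$.

\begin{theorem}\label{thm1.1}
If $u\in H^{\alpha,2}(\R^{1+n})$ solves \eqref{1.1}, then $u$ vanishes across $y_n=0$. More precisely, $u=0$ in $(0,T)\times V$ for an open set $V\supset\omega$. If $\Omega$ is connected, one can take $V=\Omega$.
\end{theorem}

The first assertion is \cite[Theorem 1.1]{LN}. The last one is the global form stated in \cite{LN2}, which takes only a few more lines.

The paper is arranged as follows. Sections \ref{sec2} and \ref{sec3} contain the computations in time and in space. They are combined into a Carleman estimate in Section \ref{sec4}, and the theorem is proved in Section \ref{sec5}. We write $P=\partial_t^\alpha-\Delta_y$ and $\nabla=\nabla_y$, and $\|\cdot\|$ is the $L^2$ norm over the whole space.

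\section{Symbol and time weight}\label{sec2}

For $v\in C_0^\infty(\R^{1+n})$, an integration by parts in \eqref{1.2} gives Marchaud's formula (cf.\ \cite[\S5]{SKM})
\begin{equation}\label{2.1}
\partial_t^\alpha v(t,y)=\int_0^\infty\big(v(t,y)-v(t-s,y)\big)\,d\mu(s),\qquad
d\mu(s)=\frac{\alpha\,s^{-1-\alpha}}{\Gamma(1-\alpha)}\,ds.
\end{equation}
Hence $\partial_t^\alpha$ is the Fourier multiplier with symbol
$$m(\tau)=\int_0^\infty(1-e^{-i\tau s})\,d\mu(s).$$
Clearly $\Re m(\tau)\ge0$, and $|m(\tau)|=C|\tau|^\alpha$ by scaling. Thus $P$ extends to a bounded operator from $H^{\alpha,2}$ to $L^2$. If $u\in H^{\alpha,2}$ vanishes for $t\le0$, this extension agrees with \eqref{1.2}, because $u$ is a limit of test functions vanishing for $t\le-1$.

\begin{lemma}\label{lem2.1}
Let $\lambda>0$, $T_1\in\R$ and $\theta(t)=(1+e^{\lambda(t-T_1)})^{-1}$. For all $v\in C_0^\infty(\R^{1+n})$,
$$\|\partial_t^\alpha(\theta v)-\theta\,\partial_t^\alpha v\|\le\lambda^\alpha\|\theta v\|.$$
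\end{lemma}

\begin{proof}
For $s>0$ we have $e^{-\lambda s}\theta(t-s)\le\theta(t)\le\theta(t-s)$. So \eqref{2.1} gives
\begin{align*}
|\partial_t^\alpha(\theta v)-\theta\,\partial_t^\alpha v|(t,y)
&=\Big|\int_0^\infty\big(\theta(t)-\theta(t-s)\big)v(t-s,y)\,d\mu(s)\Big|\\
&\le\int_0^\infty(1-e^{-\lambda s})\,|(\theta v)(t-s,y)|\,d\mu(s).
\end{align*}
Now use Minkowski's inequality and
\[\int_0^\infty(1-e^{-\lambda s})\,d\mu(s)=\frac{\lambda}{\Gamma(1-\alpha)}\int_0^\infty e^{-\lambda s}s^{-\alpha}\,ds=\lambda^\alpha.\qedhere\]
\end{proof}

\section{Elliptic estimates}\label{sec3}

The spatial weight is
$$\psi(y)=\tfrac12(3y_n^2-|y'|^2)=\tfrac12\sum_{j=1}^na_jy_j^2,\qquad a_1=\dots=a_{n-1}=-1,\quad a_n=3.$$

\begin{lemma}\label{lem3.1}
For $\beta>0$, $z\in\mathbf C$ with $\Re z\ge0$, and $w\in C_0^\infty(\R^n)$,
\begin{equation}\label{3.1}
4\beta\|\nabla w\|^2+\int(24\beta^3\psi-16\beta^2)|w|^2\,dy\le\|e^{\beta\psi}(z-\Delta)(e^{-\beta\psi}w)\|^2.
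\end{equation}
\end{lemma}

\begin{proof}
We have $e^{\beta\psi}(z-\Delta)e^{-\beta\psi}=z-\sum_j(\partial_j-\beta a_jy_j)^2=S+A$, where
$$S=\Re z-\sum_j(\partial_j^2+\beta^2a_j^2y_j^2),\qquad A=i\Im z+\beta\sum_ja_j(2y_j\partial_j+1).$$
The operator $S$ is symmetric and $A$ is skew-symmetric. Together with $\|Sw-4\beta w\|^2\ge0$, this gives
\begin{equation}\label{3.2}
\begin{aligned}
\|(S+A)w\|^2&=\|Sw\|^2+\|Aw\|^2+([S,A]w,w)\\
&\ge\big(([S,A]+8\beta S)w,w\big)-16\beta^2\|w\|^2.
\end{aligned}
\end{equation}
From $[\partial_j^2,y_j\partial_j]=2\partial_j^2$ and $[y_j^2,y_j\partial_j]=-2y_j^2$ we get
$$[S,A]=4\beta\sum_j(-a_j\partial_j^2+\beta^2a_j^3y_j^2).$$
Both $-1$ and $3$ satisfy $a^3-2a^2=3a$. Therefore
$$[S,A]+8\beta S=4\beta\Big(2\Re z-\sum_j(a_j+2)\partial_j^2+6\beta^2\psi\Big).$$
Insert this in \eqref{3.2} and use $\Re z\ge0$ and $a_j+2\ge1$.
\end{proof}

\section{Carleman estimates}\label{sec4}

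Fix $T_1\in\R$. Take $\theta$ as in Lemma \ref{lem2.1} with $\lambda=\beta^{3/2}$, and put
$$W(t,y)=\theta(t)e^{\beta\psi(y)}=\frac{e^{\beta\psi(y)}}{1+e^{\beta^{3/2}(t-T_1)}}.$$
From now on $\lesssim$ means an inequality up to a constant factor independent of $\beta$.

\begin{lemma}\label{lem4.1}
Let $F$ be a compact subset of $\{\psi>0\}$. For all large $\beta$ and all $v\in H^{\alpha,2}(\R^{1+n})$ supported in $\R\times F$,
\begin{equation}\label{4.1}
\beta^3\|Wv\|^2+\beta\|W\nabla v\|^2\lesssim\|WPv\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\beta$ the weight $W$ is bounded on $\R\times F$. By density, after enlarging $F$ slightly, we may assume $v\in C_0^\infty$. Put $w=Wv$. Apply \eqref{3.1} with $z=m(\tau)$ to the Fourier transform of $w$ in $t$, and integrate in $\tau$. Since $\min_F\psi>0$, Plancherel's theorem and Lemma \ref{lem2.1}, applied to $e^{\beta\psi}v$, give for large $\beta$
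$$\beta^3\|w\|^2+\beta\|\nabla w\|^2\lesssim\|e^{\beta\psi}P(\theta v)\|^2\lesssim\|WPv\|^2+\beta^{3\alpha}\|w\|^2.$$
As $\alpha<1$, the last term is absorbed by the left side. Then \eqref{4.1} follows from $W\nabla v=\nabla w-\beta w\nabla\psi$.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec5}

Let $Z$ be the largest open subset of $\Omega$ such that $u=0$ a.e.\ in $(-\infty,T)\times Z$. It contains the interior of $\omega$. By a \emph{cone} of height $h>0$ we mean the image of
$$K_h=\{y:\ |y'|<\sqrt3\,y_n,\ \ y_n<h\}$$
under a rigid motion. Its \emph{base} is the image of the disc $\{|y'|\le\sqrt3\,h,\ y_n=h\}$.

\begin{lemma}\label{lem5.1}
If a cone $K$ has its closure in $\Omega$ and its base in $Z$, then $K\subset Z$.
\end{lemma}

\begin{proof}
By \eqref{1.1}, and since $Pu=0$ for $t<0$, there is a constant $M$ such that
\begin{equation}\label{5.1}
|Pu|\le M(|u|+|\nabla u|)\quad\text{a.e.\ in }(-\infty,T)\times K.
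\end{equation}
This inequality is invariant under rigid motions, so we may assume $K=K_h$. Then $0<\psi\le\frac32h^2$ in $K$, and $\psi=0$ on the lateral boundary of $K$.

Fix $T_1<T$ and $\delta>0$. The compact set $\{y\in\overline K\setminus Z:\psi(y)\ge\delta\}$ meets neither the base nor the lateral boundary. Hence there is $\chi\in C_0^\infty(K)$ equal to $1$ on this set. The function $v=\chi u\in H^{\alpha,2}$ coincides with $u$ in
$$Q=(-\infty,T)\times\{y\in K:\psi(y)>\delta\}.$$
Since \eqref{1.2} involves only past times, $Pv=Pu$ in $Q$. Thus $v$ satisfies the inequality \eqref{5.1} in $Q$.

In the rest of $\R\times K$ we have $W\le e^{\beta\delta}$ for large $\beta$. This is clear where $\psi\le\delta$, and for $t\ge T$ it follows from
$$W\le\exp\big(\tfrac32h^2\beta-(T-T_1)\beta^{3/2}\big)\le1.$$
Lemma \ref{lem4.1} with $F=\operatorname{supp}\chi$ now gives
$$\beta^3\|Wv\|^2+\beta\|W\nabla v\|^2\lesssim\|Wv\|^2+\|W\nabla v\|^2+e^{2\beta\delta}\|Pv\|^2.$$
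For large $\beta$ the first two terms on the right are absorbed. In $Q\cap\{t<T_1\}$ we have $W\ge\frac12e^{\beta\delta}$, so
$$\int_{Q\cap\{t<T_1\}}|u|^2\,dt\,dy\lesssim\beta^{-3}\|Pv\|^2.$$
Let $\beta\to\infty$, and then $T_1\to T$ and $\delta\to0$. We obtain $u=0$ in $(-\infty,T)\times K$.
\end{proof}

Now let $p\in\omega$ with $p_n=0$, and let $e_n=(0,\dots,0,1)$. Consider the cone with apex $p+\frac h2e_n$ and base centered at $p-\frac h2e_n$. It contains $p$. For small $h$, its closure lies in $\Omega$ and its base lies in the interior of $\omega$. Lemma \ref{lem5.1} gives $p\in Z$. Hence $\omega\subset Z$, and the first assertion holds with $V=Z$.

Finally, suppose that $\Omega$ is connected and $Z\ne\Omega$. Then $Z$ has a boundary point in $\Omega$. Taking $p\in Z$ close to it and $r=\operatorname{dist}(p,\R^n\setminus Z)$, we have $B(p,r)\subset Z$, $B(p,2r)\subset\Omega$, and $p+re\notin Z$ for some unit vector $e$. The cone with apex $p+1.1\,re$ and base centered at $p+0.8\,re$ contains $p+re$, and its closure lies in $B(p,2r)$. Its base lies in $B(p,r)$, because $0.8^2+3\cdot0.3^2<1$. This contradicts Lemma \ref{lem5.1}, so $Z=\Omega$. \qed

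\end{document}
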